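# Reversible Boolean Networks: A Sharp Transition, Gated Linkages, and Bounds on the Critical Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-reversible Boolean nets of Coppersmith, Kadanoff and Zhang, in which $N$ spins have on average $K$ inputs. Those authors used a branching argument to place the transition of the Hamming distance in $1.5\le K_c\le2$, and their simulations gave $1.65\pm0.10$. We prove that, as $N\to\infty$, the mean Hamming distance is monotone in $K$ and changes from at most quadratic to exponential growth in time at a single value $K_c$. We characterize this value by a variational formula and prove that $1.57<K_c<1.65$.

For $K\le1.57$ we also show that the mean number of spins ever affected by one flip is bounded uniformly in $N$. The main tool is a Fourier comparison theorem for the time series that open and close the links of the net.

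*Keywords:* Random Boolean networks; Time-reversible dynamics; Hamming distance; Damage spreading

## 1. Introduction

A Kauffman net [1] has $N$ spins $\sigma_i^t=\pm1$, each updated by a fixed random function $F_i$ of a few randomly chosen spins. Small perturbations begin to spread when the mean number of inputs passes $2$ [2]. Rigorous analyses of this transition appear in [3,4].

Coppersmith, Kadanoff and Zhang [5] introduced the reversible dynamics
$$\sigma_i^{t+1}=F_i(\sigma^t)\,\sigma_i^{t-1}. \tag{1}$$
In [6] they found a transition in the Hamming distance of this model, with the numerical estimate $K_c=1.65\pm0.10$. Taking the transition to occur where a branching ratio equals one, they derived $1.5\le K_c\le2$, but left the ratio itself undetermined. The later review [7] quotes $K_c\approx1.6$. We know of no sharper published bounds.

The difficulty is that a deviating spin keeps deviating, and so gets repeated chances to pass through a function such as "or". Its success depends on the time pattern of the deviation and on the whole history of the other input. The law of that history depends on $K$, so it is not even evident that the transition is unique.

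Section 2 states our result and reduces the large-$N$ problem to chains of spins that we call gated linkages. Section 3 proves a comparison theorem for these chains and uses it to establish the transition. Section 4 bounds the critical value. All numerical inequalities can be checked by hand.

## 2. Hamming distance at intermediate $K$

### 2.1 The model and the transition

Let $1\le K\le2$ and $p=K-1$. As in [6], each spin independently has two inputs with probability $p$ and one input otherwise. Its inputs are distinct and uniformly chosen, and its function is uniformly chosen. The spin values at $t=0,1$ are independent and uniform.

Put $\sigma=(-1)^x$ and do all arithmetic on spin values modulo 2. Equation (1) becomes
$$x_i(t+1)=x_i(t-1)+f_i(x(t)).$$
After discarding inputs that do not affect the output, we have the four classes of Table 1. We call the inputs of single and sum rules *linear*. A spin has on average $a_1+2a_2=1/2$ linear inputs and $2a_3=p$ product inputs.

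**Table 1.** Classes of rules. Here $\alpha,\beta,\gamma$ are independent fair bits.

| class | $f$ | probability |
|---|---|---|
| constant | $\gamma$ | $a_0=1/2-3p/8$ |
| single | $x_a+\gamma$ | $a_1=1/2-p/4$ |
| sum | $x_a+x_b+\gamma$ | $a_2=p/8$ |
| product | $(x_a+\alpha)(x_b+\beta)+\gamma$ | $a_3=p/2$ |

Consider two histories that agree at $t=0$ and differ in one spin at $t=1$. Let $D(t)$ be their Hamming distance at time $t$, and let $C(t)$ count the spins that have deviated at some time up to $t$. Averaging over realizations and initial states, define
$$\chi(t)=\lim_{N\to\infty}\langle D(t)\rangle,\qquad \kappa(t)=\lim_{N\to\infty}\langle C(t)\rangle .$$

**Theorem 1 (Phase Transition).** *These limits exist and are nondecreasing in $K$. There is a number $K_c$, with*
$$1.57<K_c<1.65,$$
*for which the following statements hold. The positive constants $c_i$ depend only on $K$.*

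*(a) If $K\le K_c$, then $\chi(t)\le\kappa(t)\le t^2$.*

*(b) If $K>K_c$, then $\max_{s\le t}\chi(s)\ge c_1e^{c_2t}$ for $t\ge1$, and $\max_t\langle D(t)\rangle\ge N^{c_3}$ for large $N$.*

*(c) Let $K>K_c$, and suppose instead that each spin is flipped at $t=1$ independently with probability $\eta>0$. In the limit $N\to\infty$ followed by $t\to\infty$, the mean fraction of spins that have deviated is at least $c_4$, however small $\eta$ is.*

*(d) If $K\le1.57$, then $\langle C(\infty)\rangle$, and hence $\langle\max_tD(t)\rangle$, is bounded independently of $N$.*

### 2.2 Gated linkages

By symmetry, $\langle D(t)\rangle$ is the mean number of spins whose flip would change one fixed spin, the root, at time $t$. As in [4], we explore the net backwards from the root. Fewer than $2^t$ spins are involved. Except with probability $O(4^t/N)$, the exploration agrees with a random tree in which each spin draws a rule from Table 1 and has new spins as inputs. Hence $\chi(t)$ is the corresponding mean on the tree, and
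$$|\langle D(t)\rangle-\chi(t)|=O(8^t/N). \tag{2}$$
The same applies to $C(t)$.

Call the sequence $y(n)=x(t_0+2n)$, $n\ge0$, a *record* of a spin in the tree. The dynamics preserves the uniform measure on states. The law $\mu$ of a record is therefore independent of $t_0$, and so is shift invariant. It satisfies
$$y(n)=\xi+\sum_{m<n}f\bigl(y_1(m),y_2(m)\bigr), \tag{3}$$
where $\xi$ is a fair bit, $f$ is drawn from Table 1, and $y_1,y_2$ have law $\mu$, all independently. In particular, $\mu$ is invariant under adding the constant sequence $\mathbf 1$.

Let $v_0\to v_1\to\dots\to v_k$ lead from the flipped spin to the root. The spin $v_j$ can deviate only at times $1+j+2n$. Denote its deviation at those times by $\delta_j(n)$. Then
$$\delta_0=\mathbf 1,\qquad \delta_j=S(g_j\delta_{j-1}),\qquad (S\delta)(n)=\sum_{m\le n}\delta(m), \tag{4}$$
with products of sequences taken pointwise. The *gate* $g_j$ is $\mathbf 1$ for a linear input. For a product input it is the other factor, which has law $\mu$. Different gates come from disjoint subtrees and are independent. This structure extends the linkages of [6], in which every gate is $\mathbf 1$.

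Write $M_k=Sg_k\cdots Sg_1$. For a property $\mathcal E$ of the gates, the mean number of spins at depth $k$ whose linkage has that property is
$$W_k[\mathcal E]=\sum_{I\subseteq\{1,\dots,k\}}2^{-(k-|I|)}\,p^{|I|}\,P_I(\mathcal E). \tag{5}$$
Under $P_I$, the gates indexed by $I$ are independent with law $\mu$, and the others equal $\mathbf 1$. Thus
$$\chi(t)=\sum_{1+k+2n=t}W_k[(M_k\mathbf 1)(n)=1],$$
$$\kappa(t)=\sum_{k<t}W_k\bigl[(M_k\mathbf 1)(n)=1\text{ for some }n\le (t-1-k)/2\bigr]. \tag{6}$$

## 3. Theorems for gated linkages

### 3.1 Comparing gates

For a finitely supported binary sequence $u$, put $\langle u,y\rangle=\sum_nu(n)y(n)$. The Fourier transform of a law $\nu$ on sequences is $\hat\nu(u)=E_\nu(-1)^{\langle u,y\rangle}$. We write $\nu\preceq\nu'$ when $0\le\hat\nu\le\hat\nu'$.

Let $\mathcal T\nu$ be the law of the right side of (3) when $y_1,y_2$ have law $\nu$. Then $\mathcal T\mu=\mu$.

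Part (i) below is closely related to Lovett's inequalities for the bias of multilinear forms [8]. Fourier recursions for random Boolean formulas have been used in [9].

**Theorem 2 (Comparison Theorem).**

*(i) Suppose $\nu\preceq\nu'$. Changing the law of an independent gate from $\nu$ to $\nu'$ cannot decrease the probability that $M_k\delta$ vanishes on a given set of times.*

*(ii) If $\nu$ is invariant under adding $\mathbf 1$ and $\widehat{\mathcal T\nu}\le\hat\nu$, then $\mu\preceq\nu$.*

*(iii) If $K\le K'$, then $\mu_{K'}\preceq\mu_K$.*

*Proof.* (i) Fix the other gates and take a finite set of times. Since $M_k\delta$ is linear in the remaining gate $g$, the event says that $\langle u,g\rangle=0$ for all $u$ in a finite linear space. Its probability is the average of the Fourier transform over that space. Infinite sets of times follow by taking limits.

(ii) Put $u'(m)=\sum_{n>m}u(n)$. The fair bits $\xi$ and $\gamma$ make $\widehat{\mathcal T\nu}(u)$ vanish unless $\langle u,\mathbf 1\rangle=\langle u',\mathbf 1\rangle=0$. In the remaining case,
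$$\widehat{\mathcal T\nu}(u)=a_0+a_1\hat\nu(u')+a_2\hat\nu(u')^2+a_3Q_\nu(u'), \tag{7}$$
where
$$Q_\nu(u')=E(-1)^{\langle u',y_1y_2\rangle}=E_{y\sim\nu}\,\hat\nu(u'y).$$

We induct on the last point of the support of $u$, the case $u=0$ being trivial. The supports of $u'$ and $u'y$ end earlier than that of $u$. Hence $0\le\hat\mu(u')\le\hat\nu(u')$. Exchanging the two factors also gives
$$0\le Q_\mu(u')\le E_{y\sim\mu}\hat\nu(u'y)=E_{y\sim\nu}\hat\mu(u'y)\le Q_\nu(u').$$
Therefore $0\le\hat\mu(u)\le\widehat{\mathcal T\nu}(u)\le\hat\nu(u)$.

(iii) Fix $\nu=\mu_K$ and put $h=\hat\nu(u')$. Averaging the inequality $\epsilon_1+\epsilon_2\le1+\epsilon_1\epsilon_2$, valid for signs, gives
$$\hat\nu(u'y)+\hat\nu(u'(y+\mathbf 1))\le1+h.$$
Since $y$ and $y+\mathbf 1$ have the same law, $Q_\nu(u')\le(1+h)/2$. With $\nu$ held fixed, the derivative of (7) with respect to $p$ is
$$-\tfrac38-\tfrac14h+\tfrac18h^2+\tfrac12Q_\nu(u')\le-\tfrac18(1-h^2)\le0 .$$
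Thus $\nu$ satisfies the hypothesis of (ii) at $K'$. Q.E.D.

By (i) and (iii), every term of (6) is nondecreasing in $K$. This proves the monotonicity in Theorem 1.

### 3.2 The growth factor

In place of the branching ratio of [6], define
$$b_k=\inf_{\delta\ne0}W_k[M_k\delta\ne0],\qquad G(K)=\sup_{k\ge1}b_k^{1/k}. \tag{8}$$
Independence of the gates gives $b_{k+l}\ge b_kb_l$. Because the gate laws are shift invariant, delaying $\delta$ does not change $W_k[M_k\delta\neq0]$. We may therefore assume $\delta(0)=1$ in the infimum.

We also use the finite version
$$b_{k,T}=\min_{\delta(0)=1}W_k\bigl[M_k\delta\ne0\text{ on }[0,T)\bigr].$$
By (3) and (5), this is a minimum of finitely many polynomials in $K$. It increases to $b_k$ as $T\to\infty$. Indeed, if $b_{k,T}\le b$ for every $T$, the sets of $\delta$ witnessing these inequalities are nested, nonempty and compact. Any point of their intersection shows that $b_k\le b$.

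It follows that $\{K:G(K)>1\}$ is open. By Theorem 2, $G$ is nondecreasing, and $G(1)=1/2$. We define
$$K_c=\max\{K\in[1,2]:G(K)\le1\}. \tag{9}$$

The next theorem shows that the worst-case pattern in (8) controls the actual one.

**Theorem 3 (Delay Theorem).** *For all $k$ and $T$,*
$$W_k\bigl[M_k\mathbf 1\ne0\text{ on }[0,T)\bigr]\le T\,b_k .$$

*Proof.* Take any $\delta$ with $\delta(0)=1$. Its delays by $0,\dots,T-1$ form a basis of the sequences on $[0,T)$. The operator $M_k$ is linear and causal. Thus, if $M_k\mathbf 1$ is nonzero on $[0,T)$, one of these $T$ delays has a nonzero image. Each does so with weight $W_k[M_k\delta\ne0]$. Sum over the delays and take the infimum over $\delta$. Q.E.D.

### 3.3 The two phases

*Proof of Theorem 1(a).* Here every $b_k\le1$. By Theorem 3, each of the $t$ terms of $\kappa(t)$ in (6) is at most $t$. Q.E.D.

*Proof of Theorem 1(b).* Choose $L,T$ with $b=b_{L,T}>1$. Apply the definition of $b$ to successive blocks of $L$ links, each time starting at the first nonzero entry of the incoming deviation. This gives
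$$W_{jL}\bigl[M_{jL}\mathbf 1\ne0\text{ on }[0,jT)\bigr]\ge b^j .$$
Hence $\kappa(t)\ge b^j$ whenever $t\ge j(L+2T)$. Since $\kappa(t)\le t\max_{s\le t}\chi(s)$, the first assertion follows. The second follows from (2) on taking $t=\lfloor\log_8N\rfloor$. Q.E.D.

*Proof of Theorem 1(c).* Let $\rho$ be the probability that the root of the tree deviates at some odd time. Then $\rho\ge\eta$, and the fraction in question is at least $\rho$.

Choose an even $L$ with $b_L>1$. There are at most $2^L$ spins at depth $L$, and each independently has an odd-time deviation with probability $\rho$. Suppose that $v$ is the only one that does, and that no shallower spin was flipped. The odd-time deviation of the root is then given by (4), started from the deviation of $v$. The gates can be read from the unperturbed history, so they are independent of that deviation.

Subtracting the cases in which $v$ is not alone, we obtain
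$$\rho\ge b_L\rho-4^L\rho(\rho+\eta)\ge b_L\rho-2\cdot4^L\rho^2 .$$
Therefore $\rho\ge(b_L-1)/(2\cdot4^L)$. Q.E.D.

## 4. Bounds on the critical value

### 4.1 $K_c>1.57$

We prove Theorem 1(d) for all $K$ up to a value slightly above $1.57$. By part (b), this also gives the lower bound on $K_c$.

**Gates of period two.** We define recursively when a record is *calm at level $r$*. No record is calm at level 0. At level $r$, we test the inputs at level $r-1$ and accept the following cases:

- a constant rule;
- a single rule whose input is calm and constant;
- a sum rule with two calm inputs whose sum is constant;
- a product rule with a calm factor that is identically zero, or with two calm factors whose product is constant.

In each case the summand in (3) is constant, so the record is one of $0000\ldots$, $1111\ldots$, $0101\ldots$, $1010\ldots$. Both calmness and the resulting pattern are determined by the rules and initial values at depth less than $r$, whatever the rest of the net does.

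The fair bits $\xi,\gamma$ give the four patterns a common probability $z_r$. Counting cases, we have $z_0=0$ and
$$4z_{r+1}=a_0+2a_1z_r+8a_2z_r^2+a_3(2z_r+2z_r^2)=\tfrac12-\tfrac{3p}8+\bigl(1+\tfrac p2\bigr)z_r+2pz_r^2 .$$
For $0\le z_r\le1/4$, the right side increases with $z_r$ and decreases with $p$. At $p=0.57$, successive lower bounds for $z_1,\dots,z_6$ are
$$0.0715,\quad0.0959,\quad0.1049,\quad0.1083,\quad0.1096,\quad0.1101 .$$
From now on, calm means calm at level 6. Thus $z=z_6>0.11$ for $p\le0.57$.

**Labelling deviations.** We use three labels:

- E: the sequence is known to vanish on a specified parity class of $n$;
- F: the sequence is $S$ applied to one of type E;
- U: nothing is asserted.

Since $(S^2\delta)(n)=\delta(n)+\delta(n-2)+\cdots$, the operator $S$ takes E to F and F to E. Starting from U, we update the label along a linkage by Table 2. The entry "dead" means that the deviation has become identically zero.

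**Table 2.** The label after one link.

| gate | mean number of links | from E | from F | from U |
|---|---|---|---|---|
| linear, or calm and $\mathbf 1$ | $1/2+pz$ | F | E | U |
| calm and zero | $pz$ | dead | dead | dead |
| calm and alternating | $2pz$ | F or dead, equally often | F | F |
| not calm | $p(1-4z)$ | F | U | U |

Give E, F and U the weights $0.946$, $1$ and $1.066$, and give dead linkages weight zero. The mean total weight after one link is, respectively,
$$\tfrac12+p(1-2z),$$
$$0.946\,(\tfrac12+pz)+2pz+1.066\,p(1-4z),$$
$$1.066\,\bigl(\tfrac12+p(1-3z)\bigr)+2pz .$$
These expressions increase with $p$ and decrease with $z$. At $p=0.57$, $z=0.11$ they are at most $0.9446$, $0.9980$ and $1.0656$. The mean weight therefore contracts by a factor $\theta<1$ per link. By continuity, this remains true for $p$ slightly above $0.57$.

**The finite net.** Let $x,x'$ be the two histories, and let $v_0$ be the flipped spin. The identity $ab+a'b'=(a+a')b+a'(b+b')$ shows that the deviations $\Delta=x+x'$ satisfy, at all times,
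$$\Delta_v(t+1)=\Delta_v(t-1)+\sum_{w\to v}g_{wv}(t)\Delta_w(t).$$
Here $g_{wv}=1$ for a linear input. For a product input, $g_{wv}$ is the other factor, evaluated in either $x$ or $x'$.

Consequently $\Delta_v$ is a sum over directed walks from $v_0$ to $v$. Each walk contributes the sequence $M_k\mathbf 1$ formed from its gates. Call the walk *live* if this sequence is nonzero. Every deviating spin ends a live walk, and every initial segment of a live walk is live.

At each step of a walk that enters a two-input rule, attach the other input and its ancestors for six generations. Call the walk *clean* if no spin is repeated in the walk and its attachments. The attachments of a clean walk avoid $v_0$, so its calm gates are the same in both histories. Table 2 therefore applies, and a clean live walk is never labelled dead.

Condition on a clean walk of length $k$ and on the rules and initial values used to construct and label it. These involve $O(k+1)$ spins, and all other data remain independent. The mean numbers of linear and product extensions to new spins are at most $1/2$ and $p$. Each possible attachment on new spins has probability at most its probability in the random tree. The contraction above therefore applies to clean extensions. Thus the mean number of clean walks of length $k$ not labelled dead is $O(\theta^k)$.

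Under the same conditioning, the mean number of unclean one-step extensions is $O((k+1)/N)$. To see this, note that the last spin of a clean walk is not an input of any exposed rule. An unclean extension then requires one of two events:

- one of $O(k+1)$ unexposed rules selects that last spin;
- one of boundedly many new input choices hits a spin already present.

An unclean live walk has a shortest unclean initial segment. The probability that any such walk exists is therefore
$$O\Bigl(\sum_k\theta^k(k+1)/N\Bigr)=O(1/N).$$
On that event we use $C(\infty)\le N$. Otherwise $C(\infty)$ is at most the number of clean live walks. Both contributions have bounded mean, which proves Theorem 1(d). Q.E.D.

### 4.2 $K_c<1.65$

Set $p=0.65$. Since $\{K:G(K)>1\}$ is open, it suffices to prove $G>1$ at this value. We replace the gates by random polynomials and follow the degree of the deviation.

Let $B_j(n)=\binom nj\bmod2$. A *polynomial* is a finite sum of the $B_j$, and its degree is the largest index present. Let $\mathcal P_d$ denote the polynomials of degree at most $d$.

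We have $SB_j=B_{j+1}+B_j$. Lucas's theorem gives $B_iB_j=B_{i\vee j}$, where $\vee$ is binary "or". Since $i\vee j\le i+j$, with equality when the binary digits are disjoint, nonzero polynomials satisfy
$$\deg S\delta=\deg\delta+1,$$
$$\deg(w\delta)=\deg w+\deg\delta\quad\text{if the two degrees have disjoint binary digits}. \tag{10}$$

#### 4.2.1 Polynomial gates

Choose $d\in\{1,\dots,7\}$ with $P(d<s)=m_s$, where $m_0=m_1=0$, $m_s=1$ for $s\ge8$, and
$$(m_2,\dots,m_7)=(0.3375,\ 0.525,\ 0.555,\ 0.666,\ 0.674,\ 0.75).$$
Let $\nu$ be the law of a uniform element of $\mathcal P_d$. We claim that $\mu\preceq\nu$.

Define the order of $u\ne0$ as the least $s$ with $\langle u,B_s\rangle=1$. For $u$ of order $s$, we have $\hat\nu(u)=m_s$. If $s\ge1$, the sequence $u'$ in (7) has order $s-1$, because $\langle u',B_j\rangle=\langle u,B_{j+1}\rangle$.

Now let $u'$ have order $s$. For $y_1,y_2$ uniform in $\mathcal P_{d_1},\mathcal P_{d_2}$, the mean of $(-1)^{\langle u',y_1y_2\rangle}$ is $2^{-R}$, where $R$ is the rank of the matrix $\langle u',B_{i\vee j}\rangle$.

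Consider those $i$ whose binary digits are contained in those of $s$ and which satisfy $i\le d_1$ and $s-i\le d_2$. The corresponding rows $i$ and columns $s-i$ form a triangular matrix with unit diagonal. Their number is thus a lower bound on $R$. Using $i\in\{0,s\}$ for $s=1,2,4,6$, and $i\in\{0,1,s-1,s\}$ for $s=3,5$, we find $Q_\nu(u')\le q_s$, where
$$q_1=\tfrac14,\qquad q_s=\Bigl(\frac{1+m_s}2\Bigr)^2\ \ (s=2,4,6),\qquad q_s=\Bigl(\frac{1+2m_{s-1}+m_s}4\Bigr)^2\ \ (s=3,5).$$

For $u$ of order $s=2,\dots,7$, equation (7) is therefore at most
$$0.25625+0.3375\,m_{s-1}+0.08125\,m_{s-1}^2+0.325\,q_{s-1}.$$
These six numbers are at most
$$0.3375,\quad0.5248,\quad0.5542,\quad0.6651,\quad0.6736,\quad0.7484,$$
and none exceeds the corresponding $m_s$. The other orders are immediate. Theorem 2(ii) now gives $\mu\preceq\nu$.

#### 4.2.2 One passage through a gate

Let the incoming deviation $\delta$ be a polynomial of degree $k$. Call $e\le7$ *allowed* if its binary digits are disjoint from those of $k$. Given $d$, let $w$ be uniform on the span of the $B_e$ with $e\le d$ allowed. Restricting a uniform gate to a subspace increases its Fourier transform. By Theorem 2(i), using $w$ as the gate therefore gives a lower bound on survival.

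Let $\tau(k,e)$ be the probability that $w$ has degree $e$. If $e^+$ is the next allowed index, then
$$\tau(k,e)=\tfrac12\bigl[P(e\le d<e^+)+\tau(k,e^+)\bigr].$$
For the largest allowed index, $\tau(k,e)=P(d\ge e)/2$. Also $P(w=0)=\tau(k,0)$. Table 3 lists the values. By (10), degree $e$ leads to an outgoing deviation $S(w\delta)$ of degree $k+e+1$.

**Table 3.** The probabilities $\tau(k,e)$, rounded down. Blank entries are not allowed.

| $k\bmod8$ | $e=0$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| 0 | .1148 | .2297 | .1219 | .0563 | .0826 | .0542 | .1005 | .1250 |
| 1 | .2583 | | .1792 | | .1410 | | .1630 | |
| 2 | .1735 | .3470 | | | .1390 | .1670 | | |
| 3 | .3887 | | | | .2225 | | | |
| 4 | .1375 | .2750 | .2125 | .2375 | | | | |
| 5 | .3343 | | .3312 | | | | | |
| 6 | .2500 | .5000 | | | | | | |
| 7 | .5000 | | | | | | | |

We need one piece of information beyond the degree. Call $\delta$ *simple* if $\delta$ or $S\delta$ vanishes on a parity class, and *mixed* otherwise. The operator $S^2$ acts injectively on each parity class separately, so $S$ preserves this distinction.

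The indicators of the two classes are $B_1$ and $\mathbf 1+B_1$. By (10), a polynomial of even degree is nonzero on both classes. Thus a polynomial of odd degree is mixed exactly when it is nonzero on both classes. One of even degree is mixed exactly when its image under $S$ is nonzero on both.

We now give a lower bound $\phi$ on the probability of a mixed outcome, conditional on $\deg w=e$. Let $i$ be the number of odd allowed indices below $e$.

*Case 1: $k$ even, $e=0$.* Here $w=\mathbf 1$. So $\phi=0$ for simple $\delta$ and $\phi=1$ for mixed $\delta$.

*Case 2: $k$ even, $e$ odd.* Write $w=w'+B_1w''$, where $w',w''$ contain only even allowed indices. The parity parts of $w$ are $(\mathbf 1+B_1)w'$ and $B_1(w'+w'')$. Each, when nonzero, has an allowed degree and so has nonzero product with $\delta$. Hence $w\delta$ is simple only if $w'\in\{0,w''\}$. There are $2^{i+1}$ equally likely choices of $w'$, so $\phi=1-2^{-i}$.

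*Case 3: $k$ even, $e\ge2$ even.* Now $w=B_e+w_0$, with $w_0$ uniform on a space of dimension $2i$. For a parity class $c$, let $L_cw_0$ be the restriction of $S(w_0\delta)$ to $c$.

If $w_0$ has odd degree, then $S(w_0\delta)$ has even degree, so $L_cw_0\ne0$. Nonzero elements of the kernel therefore have one of only $i$ degrees. It follows that $L_c$ has rank at least $i$, and at least $i+1$ if $L_c\mathbf 1\ne0$. The latter holds for at least one class, and for both if $\delta$ is mixed.

The probability that $S(w\delta)$ vanishes on $c$ is at most $2^{-\operatorname{rank}L_c}$. Summing over the two classes gives $\phi=1-\frac32\,2^{-i}$ for simple $\delta$ and $\phi=1-2^{-i}$ for mixed $\delta$.

*Case 4: $k$ odd, $\delta$ simple.* We take $\phi=0$.

*Case 5: $k$ odd, $\delta$ mixed.* Both parity parts of $\delta$ are nonzero and have odd degree at most $k$. Exactly one has degree $k$. Let $\delta'$ be the other, supported on the class $c$.

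In this case we use the gate $g=w+\xi\mathbf 1_c$, with $\xi$ an independent fair bit. It is still uniform on a subspace of $\mathcal P_d$. If $w\ne0$, then $g\delta=w\delta+\xi\delta'$ has degree $k+e$ and is nonzero off $c$ by (10). On $c$ it is nonzero for at least one value of $\xi$. Hence $\phi=1/2$.

There is also a further way to survive. With probability $\tau(k,0)/2$ we have $w=0$ and $\xi=1$. The outgoing deviation is then $S\delta'$, which is nonzero and of even degree.

#### 4.2.3 A growing weight

Give a nonzero polynomial $\delta$ of degree $k$ the weight $v(\delta)=s_k$ if it is simple and $v(\delta)=r_k$ if it is mixed. The values are in Table 4, with indices read modulo 8. Put $v(0)=0$. Note that $r_k>s_k$ and that every weight of even degree is at least $0.870$.

The five cases show that, for the restricted gate $g$, the quantity $\frac12v(S\delta)+p\,E\,v(S(g\delta))$ is at least
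$$\tfrac12v(S\delta)+p\sum_e\tau(k,e)\bigl[(1-\phi)s_{k+e+1}+\phi\,r_{k+e+1}\bigr]+\varepsilon . \tag{11}$$
Here $\varepsilon=0.870\,p\,\tau(k,0)/2$ in Case 5, and $\varepsilon=0$ otherwise. For example, for mixed $\delta$ with $k=5$, expression (11) is at least
$$\tfrac12(1.010)+0.65\bigl[0.3343(0.940)+0.3312(1.052)+\tfrac12(0.3343)(0.870)\bigr]>1.0302 .$$

**Table 4.** The weights, and lower bounds on (11) obtained from Table 3.

| $k$ | $s_k$ | (11), simple | $r_k$ | (11), mixed |
|---|---|---|---|---|
| 0 | 1.000 | 1.0072 | 1.104 | 1.1068 |
| 1 | 0.910 | 0.9101 | 1.073 | 1.0739 |
| 2 | 0.922 | 0.9222 | 1.045 | 1.0452 |
| 3 | 0.846 | 0.8468 | 1.039 | 1.0394 |
| 4 | 0.933 | 0.9335 | 1.053 | 1.0533 |
| 5 | 0.839 | 0.8393 | 1.030 | 1.0302 |
| 6 | 0.870 | 0.8709 | 1.010 | 1.0106 |
| 7 | 0.824 | 0.8250 | 1.035 | 1.0352 |

In all sixteen cases, (11) strictly exceeds $v(\delta)$. It is therefore at least $\lambda v(\delta)$ for some $\lambda>1$.

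Let $V_j(\delta)$ be $W_j[M_j\delta\ne0]$ computed with $\nu$ in place of $\mu$. Separating the first link gives
$$V_{j+1}(\delta)=\tfrac12V_j(S\delta)+p\,E_{g\sim\nu}V_j(S(g\delta)).$$
By Theorem 2(i), replacing this first gate by the restricted gate can only decrease the right side. Since $V_0\ge v/1.104$, induction yields $V_j\ge\lambda^jv/1.104$ on all polynomials.

With gates of law $\nu$, the polynomial $M_j\mathbf 1$ has degree at most $8j$. If it is nonzero, it is therefore nonzero on $[0,8j]$. Returning to the true gates by Theorem 2(i), and then applying Theorem 3, we get
$$b_j\ge\frac{\lambda^j}{1.104\,(8j+1)} .$$
Thus $G(1.65)\ge\lambda>1$, and $K_c<1.65$. This completes the proof of Theorem 1. Q.E.D.

## 5. Discussion

The reversible net has a single threshold for exponential growth of the Hamming distance, given by (8) and (9). The interval known to contain it has been reduced from width $0.5$ to width $0.08$. The central numerical estimate $1.65$ of [6] lies strictly above the threshold, while the value $1.6$ quoted in [7] is consistent with our bounds. Moreover, $K_c$ is the infimum of those $K$ for which some $b_{k,T}$ exceeds one. Finite algebraic calculations therefore give upper bounds that converge to it.

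Two features of the picture in [6] remain unproved. First, between $1.57$ and $K_c$ we obtain a polynomial bound in time, not a constant one. By monotonicity, the boundary between bounded and unbounded $\chi(t)$ is also a single point. It lies in $(1.57,K_c]$, but we have not shown that it equals $K_c$. Second, above $K_c$ we prove that an arbitrarily small density of flips reaches a fixed fraction of the spins. For a single flip we obtain a Hamming distance of at least a power of $N$, rather than one proportional to $N$.
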